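\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bH}{\mathbf H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\title[Convective dynamos with prescribed exterior field]{On probing the core using geomagnetic monitoring: convective dynamos with prescribed exterior field}
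\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Li and Liu showed how geomagnetic monitoring identifies anomalies lying above the Earth's core. They observed that learning about the core itself requires an inverse theory for the whole magnetohydrodynamic system. We treat this problem for steady states with unknown heat sources. The model is the rotating Boussinesq system in a ball, with the Lorentz force and with no driving force other than radial buoyancy. For any values of the diffusivities, every exterior magnetic field that is analytic on the surface is exactly the field of a smooth steady convective dynamo. This includes the zero field. Moreover, the large-scale flow and the magnetic field in any smaller ball can be prescribed at the same time, with arbitrarily small error.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the convective dynamo}

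The magnetic field of the Earth is produced in its liquid core. Heat drives convection, the moving metal induces currents, and the resulting field acts back on the flow. Deng, Li and Liu \cite{DLL1,DLL2} used this field to detect small magnetized anomalies in the Earth's shell. In \cite{DLL2} the core is governed by a magnetohydrodynamic (MHD) system, and the argument is arranged so that it never enters the core. The concluding section of that paper raises the inverse problem for the whole system: what does the field measured outside reveal about the core of the Earth, or of another planet?

We take the core to be the unit ball $\Sigma\subset\R^3$, with boundary $\Sp$. Let $u$, $B$, $P$ and $\Theta$ be the velocity, the magnetic field, the total pressure and the temperature deviation. For a pair $Y=(u,B)$ put
\[
\cM(Y)=-\nu\Delta u+2\omega\times u+\nabla\cdot(u\otimes u-B\otimes B),\qquad
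\cI(Y)=-\lambda\Delta B-\nabla\times(u\times B).
\]
After a choice of units, the steady form of the system in \cite{DLL2} reads
\begin{gather}
\cM(Y)+\nabla P=\Theta x,\qquad \cI(Y)=0,\qquad \nabla\cdot u=\nabla\cdot B=0\quad\text{in }\Sigma,\label{mhd}\\
u\cdot\nabla\Theta-\kappa\Delta\Theta-\beta\,u\cdot x=Q\quad\text{in }\Sigma,\label{heat}\\
u=0,\qquad \p_r\Theta=0\quad\text{on }\Sp.\label{bc}
\end{gather}
The viscosity $\nu$, the magnetic diffusivity $\lambda$ and the thermal diffusivity $\kappa$ are positive constants. The angular velocity $\omega\in\R^3$ is nonzero, and $\beta\in\R$ accounts for uniform heating. We have added the term $Q(x)$, the non-uniform part of the heat source, and we regard it as unknown.

The exterior of the core is an insulator, so the field there is magnetostatic. It is joined continuously to $B$, and is therefore determined by the trace $\bH=B|_{\Sp}$. For a non-magnetic exterior it is $\nabla V$, where $V$ is harmonic and $V=O(|x|^{-2})$.

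\subsection{Mathematical formulation of the core detection}

The best that monitoring can supply is the trace $\bH$. We thus consider the inverse problem
\begin{equation}\label{ip}
\bH\ \longrightarrow\ (u,B)\ \text{ inside }\Sigma,
\end{equation}
knowing that \eqref{mhd}--\eqref{bc} hold for some $Q$. Two questions arise. Which fields $\bH$ can a convective dynamo produce? How much of the interior does $\bH$ determine?

Theorem \ref{main} answers both. \emph{Let $\bH$ be any real-analytic field on $\Sp$ with zero flux. Then there are a smooth $Q$ and a smooth solution of \eqref{mhd}--\eqref{bc} with $B\not\equiv0$ and $B|_\Sp=\bH$. On any smaller concentric ball, the pair $(u,B)$ can be made as close as we wish, in $H^{-1}\times L^2$, to any given pair of divergence-free fields.} In particular every finite spherical harmonic model of the geomagnetic field is attained exactly. The choice $\bH=0$ gives a self-consistent dynamo whose field vanishes identically outside the conductor.

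The scope of this statement should be kept in mind. It concerns steady states in a full ball with an insulating exterior, whereas \cite{DLL2} also includes an inner core and a conducting shell. The heating is chosen together with the solution, and the problem with prescribed $Q$ is not settled here. We obtain no useful bound on $Q$, $u$ or $B$, and we make no claim about stability.

Earlier work on \eqref{ip} is mostly kinematic, meaning that the momentum equation is dropped. Backus \cite{Ba68} described the ambiguity of the flow at the top of a perfectly conducting core. Inverse dynamo problems were studied numerically in \cite{LG,SG}. The question whether a dynamo can be invisible from outside is discussed in \cite{KSB,ST,GP}, and a hidden mean-field dynamo was found in \cite{RG}. Rigorous dynamo constructions, from \cite{Ba58,He} to the recent papers \cite{CSV,DFLM}, also prescribe the flow freely. For convection-driven dynamos there is the asymptotic theory that began with \cite{CS}. We know of no earlier result that prescribes the exterior field exactly for a system containing the momentum equation.

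That equation is the main difficulty. With an arbitrary body force it would impose nothing. Buoyancy, however, is a single scalar acting radially. It exerts no torque, and it leaves the toroidal part of the momentum equation as a constraint coupling $u$ to $B$. We proceed from the outside inward. First we construct a boundary layer that carries $\bH$ and a strong hidden toroidal field, whose axis turns with depth. The turning makes the linearized induction equation solvable by a differential operator. Next we continue this layer to the whole ball, at the price of an artificial body force. Finally we replace the force by the Reynolds stress of oscillating convection cells. The cells disturb the boundary layer, and we cancel the disturbance with further cells in a sequence of ever thinner shells. Each shell lies outside all earlier ones, so elliptic regularity there restores the derivatives lost in the previous step. The limit is smooth.

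Several ingredients are borrowed. Solving underdetermined equations by differential operators is due to Gromov \cite{Gr}, and was brought to fluid control by Coron and Lissy \cite{CL}. Our criterion for it uses systems of finite type \cite{Sp}. The $\alpha$-effect of helical waves is classical \cite{Ro}. Representing a stress by oscillations follows Nash \cite{Na} and De Lellis and Sz\'ekelyhidi \cite{DS}. Related uses of the nonlinearity to replace missing controls appear in \cite{AS} and, for thermal forcing, in \cite{NR}.

Section 2 collects the tools and constructs the boundary layer. Section 3 continues the magnetic field into the ball. Section 4 removes the artificial force and proves the main theorem. Two lemmas are proved in the appendices.

\section{Auxiliary results and boundary layer analysis}

We write $r=|x|$, $\hat x=x/r$, $\Sigma_t=\{r<t\}$ and $[u,B]=u\cdot\nabla B-B\cdot\nabla u$. Shells are centered at the origin. A field on a shell is \emph{solenoidal} if it is divergence-free and has zero flux through the spheres.

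\subsection{Potentials and stresses}

The \emph{torque} of a force $f$ is $\int_\Sigma x\times f$. Gradients and radial forces have zero torque. If $Y$ is smooth and divergence-free on $\overline\Sigma$ and $u|_\Sp=0$, integration by parts gives
\begin{equation}\label{torque}
\int_\Sigma x\times\cM(Y)=\tau(Y)+\omega\times\int_\Sigma x\times u,\qquad
\tau(Y):=-\int_\Sp x\times\big(\nu\,\p_ru+(B\cdot x)B\big).
\end{equation}

\begin{lem}\label{pot}
Consider smooth fields on a shell.
\begin{enumerate}
\item[(i)] A solenoidal field $F$ equals $\nabla\times A$, where the restriction of $A$ to each sphere depends linearly on the restriction of $F$ to that sphere.
\item[(ii)] A compactly supported force $f$ with zero torque equals $\nabla\cdot R+\theta x+\nabla\pi$ with $R$ symmetric. Here $R,\theta,\pi$ are supported in the smallest closed shell containing $\operatorname{supp}f$.
\end{enumerate}
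The $C^k$ norms of $A$ and of $R,\theta,\pi$ are bounded by the $C^{k+2}$ norms of $F$ and $f$ respectively, uniformly for shells in $\{1/2\le r\le1\}$.
\end{lem}

\begin{proof}
Part (i) is the poloidal--toroidal representation \cite{Ba86}. One takes $A=\nabla\times(xS)+xT$, where $S,T$ have zero spherical means, $-\Delta_\Sp S=x\cdot F$ and $-\Delta_\Sp T=x\cdot\nabla\times F$.

For (ii), the Helmholtz decomposition on each sphere gives
\[
f=\theta x+\nabla\pi+g(r)\times x+x\times\nabla\varphi,
\]
where $\varphi$ has only harmonics of degree at least two. Solve $(\Delta_\Sp+2)\psi=r^2\varphi$ with $\psi$ of the same kind. On each sphere, let $R_1$ be twice the symmetrized covariant derivative of $x\times\nabla\psi$. This tensor is tangential and trace-free, and $\nabla\cdot R_1=x\times\nabla\varphi$. Next put
\[
R_2=x\otimes(h\times x)+(h\times x)\otimes x,\qquad h(r)=r^{-5}\int_0^rt^4g(t)\,dt.
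\]Then $\nabla\cdot R_2=g\times x$. The torque of $f$ is $\frac{8\pi}3\int r^4g\,dr=0$, so $h$ has the required support. Take $R=R_1+R_2$. The bounds are elliptic estimates on $\Sp$.
\end{proof}

\subsection{Local solvability}

We regard $\overline\Sigma$ as a subset of the torus $\T=(\R/4\mathbb Z)^3$. Smooth divergence-free fields on a closed ball extend to $\T$ through their vector potentials. Let $G$ be $(-\Delta)^{-1}$ composed with the projection onto divergence-free fields of mean zero.

Put $\cF=(\cM,\cI)$ and $\mathsf D=\operatorname{diag}(\nu,\lambda)$. For a smooth pair $Y_*$ on $\T$ and $y=(v,b)$,
\[
\cF(Y_*+y)=\cF(Y_*)+\cL y+\cN(y,y),\qquad \cL=-\mathsf D\Delta+\cL_1.
\]
Here $\cN$ is symmetric and bilinear, and
\[
\cN(y,y)=\big(\nabla\cdot(v\otimes v-b\otimes b),\,-\nabla\times(v\times b)\big),\qquad
\cL_1y=(2\omega\times v,0)+2\cN(Y_*,y).
\]
For pairs, the sign $\equiv$ denotes equality in $\Sigma$ up to a gradient in the first component. The following lemma is proved in Appendix A.

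\begin{lem}\label{solv}
{\rm(i)} Let $t\le1$, let $M$ be a smooth matrix function on $\T$, and put $\cK B=G\nabla\times(MB)$. There is a finite-rank operator $\cK'$ such that $I-\cK-\cK'$ is invertible on $L^2(\T)^3$. Its range consists of smooth divergence-free fields that are harmonic in $\Sigma_t$.

{\rm(ii)} There is a pseudodifferential operator $\cG$ of order $-2$ on $\T$, whose values are divergence-free pairs, such that $\cL\cG g\equiv g$ whenever the second component of $g$ is a curl.
\end{lem}

\subsection{Non-degenerate pairs}

Let $Y=(u,B)$ be smooth and divergence-free. For a vector $A$, a matrix $\Psi$ and a scalar $\phi$, set
\begin{equation}\label{lin}
\begin{gathered}
\cD_Y(A,\Psi,\phi)=\lambda\nabla\times b-u\times b-v\times B+\nabla\phi,\\
b=\nabla\times A,\qquad v=\nabla\times(\nabla\cdot\Psi).
\end{gathered}
\end{equation}
The curl of this expression is the linearization of $\cI$ at $Y$, applied to $(v,b)$. If $\Psi$ has compact support, then $\int x\times v=2\int\nabla\cdot\Psi=0$.

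The cokernel of $\cD_Y$ is described by the following system for two vector functions $Z$ and $c$:
\begin{equation}\label{adj}
\nabla\cdot Z=0,\qquad \cP_0Z:=\lambda\Delta Z+[u,Z]=0,\qquad [B,Z]=c,\qquad \nabla c=0.
\end{equation}
Let $\cP_{j+1}$ be the commutator of $[B,\cdot\,]$ and $\cP_j$. Each $\cP_j$ has order at most two. Its second-order symbol is scalar and is a nonzero constant multiple of $p_j$, where $p_0=\xi\cdot\xi$ and $p_{j+1}$ is the Poisson bracket $\{B\cdot\xi,p_j\}$. By induction, \eqref{adj} has differential consequences $\cP_jZ=\Gamma_jc$ with matrix functions $\Gamma_j$.

Append these equations for $j\le4$. Given $k\ge2$, differentiate every equation in all ways that keep its order at most $k$, and set the derivatives of $c$ equal to zero. At a point $x$ we obtain a finite linear system for $c(x)$ and the $k$-jet of $Z$. Let $N_k(x)$ be its solution space. We call $Y$ \emph{non-degenerate at $x$} if $N_k(x)=0$ for some $k$. This condition does not depend on coordinates. It says that a matrix is injective, so it is open with respect to $x$ and a finite jet of the coefficients.

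\begin{lem}\label{alg}
{\rm(i)} Suppose that \eqref{adj} has no nonzero formal power series solution at $x$, and that $B\cdot\xi,p_0,\dots,p_4$ have no common zero $\xi\in\mathbb C^3\setminus\{0\}$ at $x$. Then $Y$ is non-degenerate at $x$.

{\rm(ii)} If $Y$ is non-degenerate on a compact set, then near this set $\cD_Y$ has a right inverse that is a linear differential operator. Its coefficients are smooth functions of $x$ and of a finite jet of $Y$, and the same formula is valid for all nearby jets.
\end{lem}

\begin{proof}
(i) By the Nullstellensatz, the ideal generated by the symbols contains all monomials of large degree $k$. The system therefore expresses the derivatives of $Z$ of order $k$ through lower ones and $c$. Hence $N_k\to N_{k-1}$ is injective for large $k$. The dimensions stabilize, and from then on every element of $N_k$ extends to a formal solution. So $N_k=0$.

(ii) An injective matrix has a left inverse depending smoothly on its entries. Using a partition of unity, we can thus write any smooth $Z$ as a differential operator applied to
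\[
\nabla\cdot Z,\qquad \cP_0Z,\qquad [B,Z]-c,\qquad \nabla c,
\]
whatever $c$ is. Choose $c=[B,Z]$. Up to signs, the transpose of $\cD_Y$ has the components
\[
\nabla\times(\lambda\nabla\times Z+u\times Z),\qquad \nabla\,\nabla\times(B\times Z),\qquad \nabla\cdot Z.
\]
The first two differ from $-\cP_0Z$ and $-\nabla[B,Z]$ by differential operators applied to $\nabla\cdot Z$. So the transpose has a differential left inverse. Transposing once more proves the claim.
\end{proof}

The definition and part (i) apply unchanged if $\Delta$ is replaced by another second-order operator with scalar principal symbol $p_0$, if the volume form is changed, and if the third equation becomes $[B,Z]=\Gamma(x)c$.

\subsection{Asymptotic analysis of the boundary layer}

Choose the axes so that $e_2\cdot\omega=0$. Let $K_e=e\times\hat x$ denote the rotation fields on $\Sp$. Define the entire function $a(s)$ by
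\begin{equation}\label{airy}
\lambda a''=s\,a\times e_2,\qquad a(0)=0,\qquad a'(0)=e_3.
\end{equation}
On $\R_s\times\Sp$ consider the fields $u_0=sK_{e_2}$ and $B_0=K_{a(s)}$, and the system
\begin{equation}\label{adj0}
\operatorname{div}Z=0,\qquad \lambda\p_s^2Z+[u_0,Z]=0,\qquad [B_0,Z]=-(c\cdot\hat x)\p_s,\qquad \nabla c=0.
\end{equation}
We verify the next lemma in Appendix B.

\begin{lem}\label{limit}
For every small $s_1>0$, the system \eqref{adj0}, with $p_0=\xi_s^2$, satisfies the hypotheses of Lemma \ref{alg}(i) at each point of $\{s_1\}\times\Sp$.
\end{lem}

From now on $\bH$ is a fixed real-analytic field on $\Sp$ with $\int_\Sp\bH\cdot x=0$, and $0<\rho<1$.

\begin{thm}\label{layer}
There are radii $\max(\rho,1/2)<r_0<r_3<1$ and a smooth solution $(Y^\out,P^\out,\Theta^\out)$ of \eqref{mhd} in $\{r_0\le r\le1\}$ with the following properties. It satisfies \eqref{bc} and $B^\out|_\Sp=\bH$. The current $\nabla\times B^\out$ does not vanish identically on $\Sp$, and $\tau(Y^\out)\cdot\omega=0$. On $\{r_0\le r\le r_3\}$ the pair $Y^\out$ is analytic and non-degenerate.
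\end{thm}

\begin{proof}
Put $r=1-\delta s$. In the coordinates $(s,\hat x)$ write
\[
\delta^2u=\tilde u=u^s\p_s+u_\parallel,\qquad
\delta^2B=\tilde B=B^s\p_s+B_\parallel,\qquad
\delta^4P=\tilde P,\qquad \delta^5\Theta=\tilde\Theta.
\]
On vector fields in these coordinates, $\delta^2\Delta=\p_s^2+O(\delta)$. Leaving aside the radial component of $\cI(Y)=0$, the system \eqref{mhd} becomes
\begin{equation}\label{bl}
\begin{aligned}
\p_su^s+\operatorname{div}_\Sp u_\parallel&=O(\delta),\qquad
\p_sB^s+\operatorname{div}_\Sp B_\parallel=O(\delta),\\
\nu\p_s^2u_\parallel&=u^s\p_su_\parallel+\nabla_{u_\parallel}u_\parallel-B^s\p_sB_\parallel-\nabla_{B_\parallel}B_\parallel+\nabla_\Sp\tilde P+O(\delta),\\
\lambda\p_s^2B_\parallel&=[\tilde u,\tilde B]_\parallel+O(\delta),\qquad
\p_s\tilde P=-\tilde\Theta+O(\delta).
\end{aligned}
\end{equation}
Each $O(\delta)$ is $\delta$ times a differential polynomial with coefficients analytic in $(\delta,s,\hat x)$. Differentiating the first line expresses $\p_s^2u^s$ and $\p_s^2B^s$. For given $\tilde\Theta$ we then have a Cauchy--Kovalevskaya system, of order two in $\tilde u,\tilde B$ and of order one in $\tilde P$, uniformly down to $\delta=0$.

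Since $\nabla_{K_e}K_e=-\frac12\nabla_\Sp|K_e|^2$ and $[K_e,K_{e'}]=K_{e'\times e}$, the system with $\delta=0$ is solved by
\[
u_0,\qquad B_0,\qquad P_0=\tfrac12(|u_0|^2-|B_0|^2),\qquad \Theta_0=-\p_sP_0.
\]
For $\delta>0$ prescribe $\tilde\Theta=\Theta_0-s\chi(s/\delta)\,\p_s\Theta_0|_{s=0}$, where $\chi\in C_c^\infty(-1,1)$ equals one near zero. Then $\p_r\Theta=0$ on $\Sp$. At $s=0$ impose
\[
u=0,\quad \p_su_\parallel=K_{e_2}+\delta^3c_0K_\omega,\quad P=0,\quad B=\bH,\quad
(\nabla\times B)_{\tan}=-\delta^{-3}\nabla_\Sp x_3.
\]
The last two conditions give $\tilde B=O(\delta)$ and $\p_sB_\parallel=K_{e_3}+O(\delta)$. These data yield
\[
\tau(Y)=\frac{8\pi\nu}{3}(\delta^{-3}e_2+c_0\omega)-\int_\Sp(\bH\cdot x)\,x\times\bH .
\]
We fix $c_0$, independently of $\delta$, so that $\tau(Y)\cdot\omega=0$.

We use the Cauchy--Kovalevskaya theorem in the form that requires analyticity in $\hat x$ and only continuity in $s$ \cite{Ni,Nis}. The existence interval depends only on bounds for the data and coefficients in a complex neighborhood of $\Sp$, and the solution depends continuously on them. Here they converge, uniformly in $s$, to those for $\delta=0$. We obtain solutions on a fixed interval $0\le s\le s_0$ that converge to $(u_0,B_0,P_0)$. By the equations, the solutions are smooth and the convergence holds in $C^\infty$ on compact subsets of $\{0<s<s_0\}$. They are analytic for $s>\delta$, where $\tilde\Theta=\Theta_0$.

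The field $\cI(Y)=\nabla\times(\lambda\nabla\times B-u\times B)$ is divergence-free and has no tangential part. Hence $r^2\cI(Y)\cdot\hat x$ does not depend on $r$. It vanishes on $\Sp$, because there $u=0$ and $(\nabla\times B)_{\tan}$ is a surface gradient. Thus all of \eqref{mhd} holds.

Finally, the constant field $\delta c$ equals $-(c\cdot\hat x)\p_s+O(\delta)$ in the new coordinates. After rescaling $c$, the coefficients of \eqref{adj} therefore converge in $C^\infty$ to those of \eqref{adj0} near $s=s_1\in(0,s_0)$. By Lemmas \ref{limit} and \ref{alg}(i), openness and compactness, $Y$ is non-degenerate near the sphere $s=s_1$ for small $\delta$. Fix such a $\delta$, and take $r_0<r_3$ close to $1-\delta s_1$.
\end{proof}

\section{Further analysis: continuation into the core}

This section is preparatory. We continue $Y^\out$ to a solution of the induction equation in $\Sigma$, and retain from the momentum equation only the balance of torque. We need the $\alpha$-effect in the following form.

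\begin{lem}\label{alpha}
Let $t'<t\le1$. Let $U,\bar B$ be smooth and divergence-free on $\overline{\Sigma_t}$, and let $\alpha\in C_c^\infty(\Sigma_{t'})$ be a symmetric matrix function with $\cI(U,\bar B)=\nabla\times(\alpha\bar B)$. For large $N$ there are divergence-free fields $w_N\in C_c^\infty(\Sigma_{t'})$ and $B_N\in C^\infty(\Sigma_t)$ such that
\[
\cI(U+w_N,B_N)=0,\quad \int x\times w_N=0,\quad w_N\to0\text{ in }H^{-1},\quad B_N\to\bar B\text{ in }L^2(\Sigma_t).
\]
\end{lem}

\begin{proof}
Dividing the flows and $\alpha$ by $\lambda$, we may assume $\lambda=1$. Write $\alpha=\sum_{i=1}^6f_i\,n_i\otimes n_i$ with fixed, pairwise non-parallel unit vectors $n_i$. Complete each $n_i$ to a positive orthonormal basis $(e_i',e_i'',n_i)$. Take $\chi\in C_c^\infty(\Sigma_{t'})$ equal to one on $\operatorname{supp}\alpha$, and set
\[
z=-N^{-5/2}\sum_i\nabla\times\big(f_ie_i''\sin(Nn_i\cdot x)+\chi e_i'\cos(Nn_i\cdot x)\big),\qquad w=w_N=-\Delta z.
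\]
Let $J$ be the Jacobian matrix of $z$. Then $J=O(N^{-1/2})$, while $\nabla J$ and $w$ are $O(N^{1/2})$. The assertions about $w_N$ follow. The leading part of $z$ is
\[
N^{-3/2}\sum_i\big(f_ie_i'\cos(Nn_i\cdot x)+\chi e_i''\sin(Nn_i\cdot x)\big).
\]
Consequently the bounded matrices $\xi\mapsto w\times J\xi$ converge weakly$^*$ to $\alpha$.

Define matrices $Z_j$ by $Z_j\xi=z\xi_j-z_j\xi$. With summation over repeated indices, we have $\nabla\times(w\times B)=-\p_j((\Delta Z_j)B)$ and $\p_kZ_k=J$. Thus $\Delta Z_j=\p_jJ+\p_kS_{kj}$, where $S_{kj}=\p_kZ_j-\p_jZ_k$ is antisymmetric in $k,j$. For any $B$, with $\tilde B=B-JB$, this gives
\begin{equation}\label{corr}
\Delta B+\nabla\times(w\times B)=\Delta\tilde B+\p_j(R_{jk}\p_kB),\qquad R_{jk}=J\delta_{jk}+S_{kj}.
\end{equation}
Since $|\nabla B|\le C(|\nabla\tilde B|+N^{1/2}|B|)$, we also have
\begin{equation}\label{corr2}
|R_{jk}\p_kB|\le C\big(N^{-1/2}|\nabla\tilde B|+|B|\big).
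\end{equation}

Extend $U$ and $\bar B$ to $\T$, and apply Lemma \ref{solv}(i) with $MB=U\times B+\alpha B$. The field $h=(I-\cK-\cK')\bar B$ is smooth, divergence-free, and harmonic in $\Sigma_t$. Put $\cK_NB=G\nabla\times((U+w)\times B)$. Suppose that, along a sequence $N\to\infty$,
\begin{equation}\label{KN}
(I-\cK_N-\cK')B_N=c_Nh,
\end{equation}
with $\|B_N\|_{L^2}$ and the numbers $c_N$ bounded. Then the left side of \eqref{corr}, with $B=B_N$, is bounded in $H^{-1}$. Testing with $\tilde B_N$ and using \eqref{corr2}, we find that $\tilde B_N$ is bounded in $H^1$. A subsequence of $B_N$ therefore converges in $L^2$ to some $B$. In
\[
w\times B_N=w\times\tilde B_N+w\times JB_N,
\]
the first term tends to zero in distributions, because $w\to0$ in $H^{-1}$. The second tends to $\alpha B$. Hence $(I-\cK-\cK')B=(\lim c_N)h$ along a further subsequence.

Take first $c_N=0$ and $\|B_N\|_{L^2}=1$. This contradicts the invertibility of $I-\cK-\cK'$, so $I-\cK_N-\cK'$ is injective, and hence invertible, for large $N$. The same argument after normalization shows that the solutions of \eqref{KN} with $c_N=1$ are bounded. They therefore converge to $\bar B$. They are smooth and divergence-free, and applying $\Delta$ to \eqref{KN} gives the induction equation in $\Sigma_t$.
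\end{proof}

We also use the following special case of the Nash--Gromov implicit function theorem \cite[Section 2.3.2, Main Theorem]{Gr}.

\begin{lem}\label{gromov}
Let $\cD$ be a smooth nonlinear differential operator on an open set $O\subset\R^3$. Suppose that, whenever the jet of $\Xi$ of some fixed order lies in an open neighborhood of the zero section, the linearization of $\cD$ at $\Xi$ has a differential right inverse whose coefficients are smooth functions of position and of that jet. Fix a compact set $O'\subset O$ and $d>0$. Then there are $k$ and $\sigma>0$ with the following property. If $\Xi$ and $g$ are smooth, supported in $O'$, and smaller than $\sigma$ in $C^k$, there is a smooth $\Xi'$ with $\cD(\Xi')=\cD(\Xi)+g$, and $\Xi'=\Xi$ at distance greater than $d$ from $\operatorname{supp}g$.
\end{lem}

Fix $\varepsilon>0$ and smooth divergence-free fields $u^\inn,B^\inn$ on $\overline{\Sigma_\rho}$.

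\begin{thm}\label{forced}
There are $r_2\in(r_0,r_3)$ and a smooth divergence-free pair $Y_*=(u_*,B_*)$ on $\overline\Sigma$, equal to $Y^\out$ near $\{r_2\le r\le1\}$, such that
\[
\cI(Y_*)=0,\qquad \int_\Sigma x\times\cM(Y_*)=0,\qquad
\|u_*-u^\inn\|_{H^{-1}(\Sigma_\rho)}+\|B_*-B^\inn\|_{L^2(\Sigma_\rho)}<\frac\varepsilon2.
\]
\end{thm}

\begin{proof}
\emph{Step 1: removing zeros from a sphere.} Fix $r_1\in(r_0,r_3)$. Near $r=r_1$ there are solenoidal solutions $b_1,b_2,b_3$ of $\cI(u^\out,b)=0$ with Cauchy data
\[
b_i=e_i,\qquad (\lambda\nabla\times b_i-u^\out\times b_i)_{\tan}=0\quad\text{on }r=r_1.
\]
They come from the Cauchy--Kovalevskaya theorem, and the radial equation is recovered as in the proof of Theorem \ref{layer}. Choose $r_2\in(r_1,r_3)$ so that they are defined near $\{r_1\le r\le r_2\}$. The image of a sphere under $B^\out$ has measure zero. Hence there are arbitrarily small $c\in\R^3$ for which $\bar B=B^\out+\sum c_ib_i$ has no zero on $r=r_1$.

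\emph{Step 2: a mean-field solution.} Using vector potentials, extend $U=u^\out$ and $\bar B$ from a neighborhood of $r=r_1$ to the inside. We do this so that they are smooth and divergence-free, and equal $u^\inn,B^\inn$ on $\Sigma_\rho$. All further changes in this step are compactly supported in $\Sigma_{r_1}$.

Add $\frac12\nabla\times(\chi\,c'\times x)$ to $\bar B$, where $\chi=1$ on a ball containing the zeros of $\bar B$ in $\Sigma_{r_1}$. By Sard's theorem, for almost every small $c'$ the new field has only finitely many zeros $x_i$ in $\overline{\Sigma_{r_1}}$, each with invertible Jacobian. Near $x_i$, the difference between $\bar B$ and its linear part has a potential vanishing to third order. Cutting off this potential in a small ball, we make $\bar B$ linear near $x_i$. The change is $O(|x-x_i|^2)$, so it creates no new zeros. In the same way, with a potential vanishing at $x_i$, we make $U=0$ near $x_i$. These changes are arbitrarily small in $L^2$.

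Since $\tau(Y^\out)\cdot\omega=0$, we can add to $U$ a field $g(r)\times x$ so that
\begin{equation}\label{am}
\omega\times\int_\Sigma x\times U=-\tau(Y^\out).
\end{equation}
We take $g$ supported in $(\rho,r_1)$ and away from the radii $|x_i|$.

Now $\cI(U,\bar B)$ is divergence-free and compactly supported in $\Sigma_{r_1}$. It therefore equals $\nabla\times\cE$ with $\cE\in C_c^\infty(\Sigma_{r_1})$. It vanishes near each $x_i$, so after subtracting a gradient we may assume that $\cE$ does too. Then $\cE=\alpha\bar B$ for the smooth symmetric matrix
\[
\alpha=\frac{\cE\otimes\bar B+\bar B\otimes\cE}{|\bar B|^2}-\frac{(\cE\cdot\bar B)\,\bar B\otimes\bar B}{|\bar B|^4}.
\]
Lemma \ref{alpha} gives exact solutions $(U+w_N,B_N)$ in $\Sigma_{r_2}$. By interior estimates, $B_N\to\bar B$ in $C^\infty$ on compact subsets of $O=\{r_1<r<r_2\}$.

\emph{Step 3: exact matching.} With $v,b$ as in \eqref{lin}, put
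\[
\cD(A,\Psi,\phi)=\cD_{Y^\out}(A,\Psi,\phi)-v\times b.
\]
Its curl is $\cI(Y^\out+(v,b))$, and its linearization is $\cD_{Y^\out+(v,b)}$. By Lemma \ref{alg}(ii), it satisfies the hypothesis of Lemma \ref{gromov} on $O$.

Write $B_N-B^\out=\nabla\times A$ in $O$, using Lemma \ref{pot}. Then $\cD(A,0,0)$ is curl-free, so $\cD(A,0,\phi)=0$ for some $\phi$, which we normalize at a fixed point. Let $\chi\in C_c^\infty(r_1,r_2)$ be a fixed cutoff equal to one on a middle interval, and put $\Xi=\chi(r)(A,0,\phi)$. Then $\cD(\Xi)$ is supported in two disjoint shells. Let $-g$ be its outer part. Choosing first $c$ small and then $N$ large makes $\Xi$ and $g$ as small as we like in any $C^k$.

Lemma \ref{gromov} gives $\Xi'$, which differs from $\Xi$ only near the outer shell and satisfies $\cD(\Xi')=0$ from the middle interval outward. The corresponding pair joins $(U+w_N,B_N)$ to $Y^\out$, and this defines $Y_*$. Neither $w_N$ nor $v$ changes $\int x\times u$. The torque therefore vanishes by \eqref{torque} and \eqref{am}.
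\end{proof}

\section{Non-uniqueness results for the core detection}

Extend $Y_*$ to $\T$, and take $\cG$ from Lemma \ref{solv}(ii). Let $P_*,\Theta_*$ be smooth functions on $\overline\Sigma$ that equal $P^\out,\Theta^\out$ near $\{r\ge r_2\}$. The force to be removed is
\[
f_*=\cM(Y_*)+\nabla P_*-\Theta_*x\in C_c^\infty(\Sigma_{r_2}).
\]
It has zero torque. We work in $X=H^{3/4}(\T)^6\subset L^4(\T)^6$, where
\begin{equation}\label{X}
\|\cG\cN(y,z)\|_X\le C\big\||y||z|\big\|_{L^2},\qquad
\|\cG g\|_X\le C\|g\|_{H^{-1}}^{3/4}\|g\|_{H^{-2}}^{1/4}.
\end{equation}
Let $\fn(y)$ be the norm of the operator $\cG\cN(y,\cdot)$ on $X$. By \eqref{X}, $\fn(y)\le C\|y\|_{L^4}$.

Suppose that $\fn(y)\le1/4$, that the second component of $g$ is a curl, and that $\|\cG g\|_X$ is below a fixed constant. The contraction principle, applied to $z=-\cG(g+2\cN(y,z)+\cN(z,z))$, gives a divergence-free $z$ with
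\begin{equation}\label{fix}
\cL z+2\cN(y,z)+\cN(z,z)\equiv-g,\qquad \|z\|_X\le4\|\cG g\|_X.
\end{equation}
A velocity field $w$ will be identified with the pair $(w,0)$.

\subsection{Convection cells}

For a unit vector $k$ put $\xi_k=\hat x-(k\cdot\hat x)k$. Let $e$ be any unit vector, and choose $k\perp e$ in a plane containing $e$ and $\hat x$. Then $\xi_k=(e\cdot\hat x)e$. For each $\hat x$, the identity matrix therefore lies in the interior of the convex cone generated by the $\xi_k\otimes\xi_k$. By compactness, finitely many pairwise non-parallel vectors $k_i$ suffice for all $\hat x$. Write $\xi_i=\xi_{k_i}$. A partition of unity gives smooth functions $c_i(\hat x)>0$, and linear forms $l_i$ depending smoothly on $\hat x$, such that
\[
I=\sum_ic_i\,\xi_i\otimes\xi_i,\qquad R=\sum_il_i(R)\,\xi_i\otimes\xi_i\quad\text{for symmetric }R.
\]

Let $R$ be smooth and symmetric, and let $\chi(r)\in C_c^\infty(0,1)$ equal one on its support. Choose a constant $\Lambda>0$ with $\Lambda c_i\ge2|l_i(R)|$ for all $i$. For $N\ge1$ define
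\begin{equation}\label{wave}
\begin{gathered}
a_i=\chi\sqrt{2(\Lambda c_i-l_i(R))},\qquad S=\frac1{N^2r}\sum_ia_i\cos(Nk_i\cdot x),\\
w=\nabla\times\nabla\times(xS),\qquad T=w\otimes w+R-\Lambda\chi^2I.
\end{gathered}
\end{equation}

\begin{lem}\label{cells}
The field $-\Delta w$ equals $(\Delta^2S)x$ plus a gradient. With $A_k=\max_i\|a_i\|_{C^k}$,
\begin{gather*}
\|w\|_{L^\infty}\le CA_2,\qquad \|T\|_{L^2}+N\|T\|_{H^{-1}}\le CA_2^2,\\
N^k\|w\|_{H^{-k}}+N^{-k-2}\|\Delta^2S\|_{C^k}\le C_kA_{k+4}.
\end{gather*}
The constants depend only on $k$ and on a lower bound for $r$ on $\operatorname{supp}\chi$.
\end{lem}

\begin{proof}
We have $w=\nabla(S+x\cdot\nabla S)-x\Delta S$, and the map $S\mapsto w$ commutes with $\Delta$. This proves the first claim, and shows that
\[
w=\sum_ia_i\xi_i\cos(Nk_i\cdot x)+O(A_2/N).
\]
By construction $\frac12\sum a_i^2\xi_i\otimes\xi_i=\Lambda\chi^2I-R$. Up to $O(A_2^2/N)$, the tensor $T$ is thus a sum of terms with nonzero phases $N(k_i\pm k_j)\cdot x$. The negative norms are estimated by integrating by parts against the phases, and the other bounds follow from Leibniz's rule.
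\end{proof}

So buoyancy alone sustains $w$ against viscosity, while the Reynolds stress of $w$ cancels $R$ up to a pressure and rapid oscillations.

\subsection{Correction in a thin shell}

A \emph{$(t,\sigma)$-state} consists of a divergence-free pair $Y\in L^4(\T)^6$ and a function $\Theta\in C^\infty(\overline\Sigma)$ such that
\[
\cF(Y)\equiv(\Theta x,0),\qquad \Theta=\Theta_*\ \text{ for }r\ge t,\qquad
\|Y-Y_*\|_{L^4(\T\setminus\Sigma_t)}\le\sigma.
\]
Such a $Y$ is smooth in $\Sigma$. Indeed, the quadratic terms are derivatives of $L^2$ functions, so interior estimates for the Stokes and Laplace equations give $Y\in H^1_{\rm loc}$, then $Y\in W^{1,3}_{\rm loc}$, and so on.

\begin{lem}\label{step}
For each integer $m\ge16$ there is $M(m)\ge1$ with the following property. Let $r_2\le t<t+d\le r_3$ and $0<\sigma\le d^{M(m)}$. Let $(Y,\Theta)$ be a $(t,\sigma)$-state with $\fn(Y-Y_*)\le1/8$. Then there is a $(t+d,\sigma^{1+1/(8m)})$-state $(Y^+,\Theta^+)$ with
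\[
\|Y^+-Y\|_{L^4}+\|\Theta^+-\Theta\|_{C^{\lfloor m/8\rfloor-2}}\le\sigma^{1/4}.
\]
\end{lem}

\begin{proof}
Write $p\lesssim q$ if $p\le d^{-M}q$, where $M$ depends only on $m$, on the order of the norms involved, and on the objects fixed above. Since $d<1/2$, constants are absorbed in this notation. A function is called $O(q)$ if each of its $C^k$ norms is $\lesssim q$. Let $\cA=\{t+\frac25d\le r\le t+\frac35d\}$.

\emph{Step 1: cutting off.} In $\{t<r<1\}$ the difference $y=Y-Y_*$ solves $\cL y+\cN(y,y)=0$ up to a pressure. The interior estimates just described show that $y=O(\sigma)$ on $\cA$. The same holds for $P-P_*$, if the pressure $P$ of $Y$ is normalized to agree with $P_*$ at a point of $\cA$.

Cut off $P-P_*$ and the potentials of $y$ across $\cA$. This gives a pressure $P'$ and a divergence-free pair $Y'$. They equal $P,Y$ on the inner side of $\cA$ and $P_*,Y_*$ on the outer side. The defect
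\[
f'=\cM(Y')+\nabla P'-\Theta x
\]
is $O(\sigma)$ and is supported in $\cA$. By \eqref{torque} and Theorem \ref{forced}, its torque is
\begin{equation}\label{defect}
\int x\times f'=\omega\times\int_\Sigma x\times(u'-u_*).
\end{equation}
This vector is orthogonal to $\omega$, and its length is $\lesssim\sigma$. We make it vanish by adding to $u'$ a field $g(r)\times x=O(\sigma)$ supported in $\cA$.

\emph{Step 2: the induction equation.} By Lemma \ref{pot}(i), $\cI(Y')=\nabla\times\cE$, where $\cE=O(\sigma)$ is supported in $\cA$. The pair $Y_*$ is non-degenerate there. Apply the right inverse from Lemma \ref{alg}(ii) to $-\cE$. We obtain $(v,b)=O(\sigma)$, supported in $\cA$, with $\int x\times v=0$.

For $Y''=Y'+(v,b)$, only terms quadratic in $Y'-Y_*$ and $(v,b)$ remain in the induction equation. The momentum defect is still $O(\sigma)$, and by \eqref{defect} its torque is still zero. Lemma \ref{pot}(ii) gives
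\[
\cF(Y'')\equiv\big((\Theta+\theta)x+\nabla\cdot R,\ \nabla\times\cE'\big),\qquad R,\theta=O(\sigma),\quad \cE'=O(\sigma^2),
\]
with $R,\theta,\cE'$ supported in $\cA$. Put $y''=Y''-Y_*$. Both $\|Y''-Y\|_{L^4}$ and $\|y''\|_{L^4(\T\setminus\Sigma_t)}$ are $\lesssim\sigma$.

\emph{Step 3: the cells.} Use \eqref{wave} with $N=\sigma^{-1/m}$. Take $\chi$ supported within $d/10$ of $\cA$, and $\Lambda=d^{-M}\sigma$ for a fixed large $M$. Then $a_i=O(\sigma^{1/2})$. Let $z_1=-\cG\cL_1w$ be the linear response to the cells. Lemma \ref{cells} and \eqref{X} give
\begin{equation}\label{e1}
\|w\|_{L^\infty}\lesssim\sigma^{1/2},\qquad \|z_1\|_X\lesssim\sigma^{1/2}N^{-1/4},\qquad
\|\cG(\nabla\cdot T,0)\|_X\lesssim\sigma N^{-1/4}.
\end{equation}
The kernel of $\cG\cL_1$ is smooth off the diagonal, with derivatives bounded by negative powers of the distance. At distance at least $d/10$ from $\operatorname{supp}\chi$ we therefore have
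\begin{equation}\label{e2}
|z_1|+|\nabla z_1|\lesssim\|w\|_{H^{-m}}\lesssim\sigma^{1/2}N^{-m}=\sigma^{3/2}.
\end{equation}

\emph{Step 4: the exact solution.} Put
\[
q=w+z_1,\qquad Y^+=Y''+q+z_2,\qquad \Theta^+=\Theta+\theta+\nu\Delta^2S.
\]
Expanding $\cF$ and using Lemma \ref{cells}, we see that $\cF(Y^+)\equiv(\Theta^+x,0)$ provided $z_2$ solves \eqref{fix} with $y=y''+q$ and
\[
g=(\nabla\cdot T,\nabla\times\cE')+\cN(2w+z_1,z_1)+2\cN(y'',q).
\]
If $M(m)$ is large, $\fn(y'')$ and $\fn(y''+q)$ are at most $1/4$. By \eqref{X} and \eqref{e1}, the first two terms of $g$ contribute $\lesssim\sigma N^{-1/4}$ to $\|\cG g\|_X$.

For the last term, take a cutoff $\chi_1$ equal to one on $\Sigma_t$ and supported in $\Sigma_{t+d/5}$. Then $\chi_1q=\chi_1z_1$, and by \eqref{e2},
\[
\|\cG\cN(y'',q)\|_X\le\fn(y'')\|\chi_1z_1\|_X+C\|y''\|_{L^4(\T\setminus\Sigma_t)}\|q\|_{L^4}\lesssim\sigma^{3/2}.
\]
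Thus $z_2$ exists, and $\|z_2\|_X\lesssim\sigma^{1+1/(4m)}$. Outside $\Sigma_{t+d}$ we have $Y^+-Y_*=z_1+z_2$, and \eqref{e2} applies. Altogether, for $k+2\le m/8$,
\begin{gather*}
\|Y^+-Y_*\|_{L^4(\T\setminus\Sigma_{t+d})}\lesssim\sigma^{1+1/(4m)},\qquad \|Y^+-Y\|_{L^4}\lesssim\sigma^{1/2},\\
\|\Theta^+-\Theta\|_{C^k}\lesssim\sigma^{1/2}N^{k+2}\le\sigma^{3/8}.
\end{gather*}
For each $m$ only finitely many norms were used. A large $M(m)$ therefore absorbs all the powers of $d$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\nu,\lambda,\kappa>0$, $\beta\in\R$ and $\omega\ne0$. Let $\bH:\Sp\to\R^3$ be real-analytic, with $\int_\Sp\bH\cdot x=0$. Let $0<\rho<1$ and $\varepsilon>0$, and let $u^\inn,B^\inn$ be smooth divergence-free fields on $\overline{\Sigma_\rho}$. Then there are $Q\in C^\infty(\overline\Sigma)$ and a solution $(u,B,P,\Theta)$ of \eqref{mhd}--\eqref{bc}, smooth on $\overline\Sigma$, such that
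\[
B\not\equiv0,\qquad B|_\Sp=\bH,\qquad
\|u-u^\inn\|_{H^{-1}(\Sigma_\rho)}+\|B-B^\inn\|_{L^2(\Sigma_\rho)}<\varepsilon.
\]
\end{thm}

\begin{proof}
\emph{The first state.} Write $f_*=f_1+f_2$, where $f_1$ is compactly supported in $\Sigma_{r_2}\setminus\{0\}$ and has zero torque, and $\|f_2\|_{L^2}$ is as small as we wish. To do so, cut off $f_*$ near the origin and correct the small change of torque in a fixed shell. By Lemma \ref{pot}(ii), $f_1=\nabla\cdot R+\theta x+\nabla\pi$. Construct $w,S,T$ by \eqref{wave}, with $\chi$ supported in $(0,r_2)$, and let $N\to\infty$.

By Lemma \ref{cells} and \eqref{X}, $\cG\cL_1w$ and $\cG(\nabla\cdot T,0)$ tend to zero in $X$. We also have $\fn(w)\to0$. Indeed, a bounded sequence $z_N$ in $X$ is precompact in $L^2$, and $w\to0$ weakly$^*$ in $L^\infty$. So $w\otimes z_N\to0$ weakly in $L^2$. Hence $\cG\cN(w,z_N)\to0$ weakly in $H^1$, and strongly in $X$.

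Solve \eqref{fix} with $y=w$ and $g=\cL_1w+(\nabla\cdot T+f_2,0)$, and put
\[
Y=Y_*+w+z,\qquad \Theta=\Theta_*+\theta+\nu\Delta^2S.
\]
Given any $\sigma>0$, choose first $f_2$ small and then $N$ large. We obtain an $(r_2,\sigma)$-state with
\begin{equation}\label{first}
\fn(Y-Y_*)+\|u-u_*\|_{H^{-1}}+\|B-B_*\|_{L^2}\le\sigma.
\end{equation}

\emph{The iteration.} Fix $n_0\ge128$ with $2^{1-n_0}\le r_3-r_2$. Put $d_n=2^{-n}$, $t_{n_0}=r_2$ and $t_{n+1}=t_n+d_n$. Start from the state just constructed, with $\sigma_{n_0}\le d_{n_0}^{M(16)}$. Given a $(t_n,\sigma_n)$-state, call $m$ \emph{admissible at step $n$} if $16\le m\le n/8$ and $\sigma_n\le d_n^{M(m)}$. Apply Lemma \ref{step} with the largest admissible value $m_n$. Since $n\ge8m_n$,
\[
\sigma_{n+1}=\sigma_n^{1+1/(8m_n)}\le2^{-M(m_n)}\sigma_n\le d_{n+1}^{M(m_n)}.
\]
Thus $m_n$ remains admissible, and $\sigma_{n+1}\le\sigma_n/2$. The increments of $Y_n$ have total $L^4$ norm at most $C\sigma_{n_0}^{1/4}$. For small $\sigma_{n_0}$, the condition $\fn(Y_n-Y_*)\le1/8$ therefore holds at every step.

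The sequence $m_n$ is nondecreasing. If it were eventually equal to $m$, then $\sigma_n$ would decay doubly exponentially, and $m+1$ would become admissible. Hence $m_n\to\infty$.

\emph{The limit.} It follows that $\Theta_n$ converges to some $\Theta$ in every $C^k(\overline\Sigma)$, and that $Y_n\to Y$ in $L^4$. The limit satisfies $\cF(Y)\equiv(\Theta x,0)$, so it is smooth in $\Sigma$. For $r\ge r_3$ we have $Y=Y^\out$ and $\Theta=\Theta^\out$. By Theorem \ref{layer}, the solution and its pressure are smooth up to $\Sp$, the conditions \eqref{bc} hold, $B|_\Sp=\bH$, and $B\not\equiv0$. Define $Q$ by \eqref{heat}. The approximation in $\Sigma_\rho$ follows from Theorem \ref{forced} and \eqref{first}, once $\sigma_{n_0}$ is small enough.
\end{proof}

\section{Concluding remark}

Let $V=O(|x|^{-2})$ be harmonic outside $\Sigma$, with analytic boundary values. Theorem \ref{main}, applied to $\bH=\nabla V|_\Sp$, shows that $\nabla V$ is the exterior field of a steady convective dynamo. The dynamos sharing this field are dense among all divergence-free pairs in $H^{-1}(\Sigma_\rho)\times L^2(\Sigma_\rho)$. So no nonconstant quantity that is continuous in this topology can be recovered from steady magnetic data when the heating is unknown. Examples are the magnetic energy in $\Sigma_\rho$ and smooth averages of the differential rotation there. The case $V=0$ shows that the absence of an exterior field does not exclude an active dynamo. Such a core magnetizes nothing above it, so the dynamo equations alone do not supply the nonzero background field that the detection method of \cite{DLL2} needs.

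Any positive result for \eqref{ip} must therefore use more information. One could prescribe or bound $Q$, or require stability. One could also use the time dependence of the record, which we have not treated. Whether any of these restores uniqueness remains open.

\appendix

\section{Proof of Lemma \ref{solv}}

Both parts use unique continuation \cite{Ar}: a smooth vector function on $\T$ that satisfies $|\Delta\Xi|\le C(|\Xi|+|\nabla\Xi|)$ and vanishes on an open set is zero.

(i) The operator $I-\cK$ is Fredholm of index zero. Let
\[
\mathcal Y=\{G\nabla\times\cE:\ \cE\in C_c^\infty(\T\setminus\overline{\Sigma_t})\}.
\]
Suppose that $\zeta$ is orthogonal to $\mathcal Y$ and to the range of $I-\cK$. Then $Z=G\nabla\times\zeta$ vanishes outside $\Sigma_t$, and $\zeta=M^TZ$. So $-\Delta Z=\nabla\times(M^TZ)$, which forces $Z=0$ and $\zeta=0$. Hence $\mathcal Y$ contains a complement of the range. Let $\cK'$ map $\ker(I-\cK)$ isomorphically onto this complement, and let it vanish on the orthogonal complement of the kernel.

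(ii) Now put $\cK=-\mathsf D^{-1}G\cL_1$, and let $\mathcal Y$ consist of the pairs $(Gf,G\nabla\times\cE)$ with $f,\cE\in C_c^\infty(\T\setminus\overline\Sigma)$. Suppose that $\zeta=(\zeta_1,\zeta_2)$ is orthogonal to $\mathcal Y$ and to the range of $I-\cK$. Then $W=\nu^{-1}G\zeta_1$ and $Z=\lambda^{-1}G\nabla\times\zeta_2$ are smooth and vanish outside $\Sigma$. With $\mathbb DW=\nabla W+\nabla W^T$, the equation $\zeta=\cK^*\zeta$ reads
\[
\zeta_1=2\omega\times W+(\mathbb DW)u_*+B_*\times Z,\qquad
\zeta_2=-(\mathbb DW)B_*+Z\times u_*.
\]
Put $W'=\nabla\times W$. Then
\[
-\Delta W=\nabla\times W',\qquad -\nu\Delta W'=\nabla\times\zeta_1,\qquad -\lambda\Delta Z=\nabla\times\zeta_2.
\]
For smooth $F$, the field $\nabla\times((\mathbb DW)F)$ differs from $F\cdot\nabla W'$ by terms bounded by $C|\nabla W|$. Unique continuation therefore applies to $(W,W',Z)$, and $\zeta=0$.

Choose $\cK'$ as in (i). It is smoothing, so $\cG=(I-\cK-\cK')^{-1}\mathsf D^{-1}G$ is pseudodifferential of order $-2$. For $y=\cG g$ we have
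\[
y=\mathsf D^{-1}G(g-\cL_1y)+\cK'y.
\]
This pair is divergence-free, and applying $-\mathsf D\Delta$ gives $\cL y\equiv g$. \qed

\section{Proof of Lemma \ref{limit}}

For small $s>0$ write $a=\ell n$, where $n=\cos\vartheta\,e_3+\sin\vartheta\,e_1$, and put $n^\perp=e_2\times n$. The functions $\ell$ and $\vartheta$ are analytic at $s=0$, and \eqref{airy} gives
\begin{equation}\label{twist}
\lambda(\ell^2\vartheta')'=-s\ell^2,\qquad \ell=s+O(s^2),\qquad \vartheta'=-\frac{s^2}{4\lambda}+O(s^3).
\end{equation}
The function $h=1/(\ell\vartheta')$ has a pole of order three at zero. So $\ell$, $\ell'$, $\vartheta'$ and $h''-\vartheta'^2h$ are all nonzero at every small $s_1>0$.

\emph{The symbols.} Let $\xi_\Sp$ be the tangential part of a complex covector, and put $\mu=\hat x\times\xi_\Sp$. Then $B_0\cdot\xi=a\cdot\mu$. Denote the Poisson bracket with this function by a dot. Up to signs,
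\[
\dot\xi_s=a'\cdot\mu,\qquad \ddot\xi_s=(a\times a')\cdot\mu.
\]
The equations $p_0=0$, $p_2=0$ and $p_4=0$ give in turn $\xi_s=0$, $\dot\xi_s=0$ and $\ddot\xi_s=0$. Since $\ell\vartheta'\neq0$, the vectors $a,a',a\times a'$ form a basis. Together with $a\cdot\mu=0$ this gives $\mu=0$, and hence $\xi=0$.

\emph{An algebraic fact.} Let $\varrho$ be any complex representation of the Lie algebra $(\R^3,\times)$, on a space $E$. Let $f\in E[[s-s_1]]$ satisfy
\begin{equation}\label{rep}
\varrho(a)f=0,\qquad \lambda f''=s\varrho(e_2)f.
\end{equation}
We claim that $f$ is invariant, that is, $\varrho(e)f=0$ for all $e$.

Put $J_1=\varrho(n^\perp)$, $J_2=\varrho(e_2)$, $J_3=\varrho(n)$ and $J_\pm=\frac12(J_2\pm iJ_1)$. The Casimir operator is $\cC=J_1^2+J_2^2+J_3^2$. We have
\[
[J_3,J_\pm]=\pm iJ_\pm,\qquad 4J_-J_+=\cC-J_3^2-iJ_3.
\]
The operator $D=\p_s-\vartheta'J_2$ commutes with $J_1,J_2,J_3$. In terms of it, \eqref{rep} becomes
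\[
J_3f=0,\qquad \lambda\big(D^2+2\vartheta'J_2D+\vartheta''J_2+\vartheta'^2J_2^2\big)f=sJ_2f.
\]
Insert $J_2=J_++J_-$, and separate the eigencomponents of $J_3$. With $g=J_+f$, the components with eigenvalues $2i$, $i$ and $0$ give
\[
J_+g=0,\qquad (2\lambda\vartheta'D+\lambda\vartheta''-s)g=0,\qquad D^2f+\tfrac12\vartheta'^2\cC f=0.
\]
The first equation and $J_3g=ig$ imply $\cC g=-2g$. Applying $J_+$ to the third then gives $D^2g=\vartheta'^2g$. By \eqref{twist}, the second says that $D(g/h)=0$. Hence $(h''-\vartheta'^2h)g=0$, and so $g=0$. In the same way $J_-f=0$, which proves the claim.

\emph{Formal solutions.} Fix $\hat x_0\in\Sp$. Let $E$ be the space of formal power series at $\hat x_0$, either of functions or of tangent vector fields. Let $\varrho(e)$ be minus the Lie derivative along $K_e$. An invariant function is constant, because the $K_e$ span the tangent plane. An invariant vector field vanishes at $\hat x_0$, by invariance under the rotations fixing that point. It is then zero, again because the $K_e$ span.

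Let $E_1\subset E$ consist of the functions $\eta\cdot\hat x$, respectively the fields $K_\eta$, with $\eta\in\mathbb C^3$. On $E_1$ the representation is $\eta\mapsto e\times\eta$, and $\cC=-2$. If $f$ is invariant modulo $E_1$, then $\cC f$ has coefficients in $E_1$ and $f+\frac12\cC f$ is invariant. So $f$ is an invariant series plus a series with coefficients in $E_1$.

Write a formal solution of \eqref{adj0} as $Z=f\p_s+\zeta$, with $\zeta$ tangential. Then $c$ is constant, and
\begin{align*}
\varrho(a)f&=c\cdot\hat x, & \lambda f''&=s\varrho(e_2)f,\\
\varrho(a)\zeta&=-fK_{a'}, & \lambda\zeta''&=s\varrho(e_2)\zeta+fK_{e_2}.
\end{align*}
The claim, applied in $E/E_1$, shows that $f=f_0(s)+\eta(s)\cdot\hat x$. Then $a\times\eta=c$ and $\lambda\eta''=s\,e_2\times\eta$. By the second relation, $\eta$ is the Taylor series of an entire function. The first therefore holds for all $s$, and $a(0)=0$ gives $c=0$. The claim, now applied in $E$, yields $f=f_0(s)$.

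Consequently $\zeta$ satisfies \eqref{rep} modulo $E_1$, so $\zeta=K_{\eta(s)}$ for another series $\eta$. Then $a\times\eta=-f_0a'$. Taking the scalar product with $a$ gives $f_0\ell\ell'=0$, so $f_0=0$. Thus $\zeta$ satisfies \eqref{rep} itself. It is therefore invariant, and hence zero. \qed

\end{document}
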